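# Unions of Convex Polytopes in Higher Dimensions with Applications to Color Voronoi Diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** The worst-case complexity of the union of $k$ convex polytopes with $n$ facets in total has been known in two and three dimensions, up to a logarithmic factor, since the 1990s. We determine it in four and five dimensions, up to a factor $k^\varepsilon$, and improve the upper bound in all higher dimensions. For polytopes in general position in $\mathbb R^d$ we show: (i) The union has complexity $O(k^d+n^{\lfloor d/2\rfloor}k^{\lceil d/2\rceil-1+\varepsilon})$, for any $\varepsilon>0$. (ii) For a single cell of the arrangement, the term $k^d$ can be dropped. (iii) Apart from the $\varepsilon$, both bounds are attained for $d\le5$. In particular, the union in $\mathbb R^4$ can have $\Omega(k^4+n^2k)$ vertices. For $d\ge6$ a gap remains.

As an application, we bound the complexity of farthest-color Voronoi diagrams in every dimension, and show that the bound is nearly tight for weighted points in $\mathbb R^3$.

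## 1 Introduction

Let $\mathcal P$ be a family of $k$ convex polytopes in $\mathbb R^d$ with $n$ facets in total, where $d\ge2$ is fixed. Their boundaries cut space into connected faces of various dimensions, which form the *arrangement* of $\mathcal P$. Its $d$-dimensional faces are called *cells*. The *complexity* of the union of $\mathcal P$, or of a cell, is the number of faces on its boundary. Such unions describe the forbidden placements of a translating robot, and the graphs of max–min combinations of linear functions. See [2] for a survey.

Treating the facets as unrelated objects gives the bound $O(n^d)$, which ignores convexity. The problem is to find the correct dependence on both $n$ and $k$. Throughout, $h=\lfloor d/2\rfloor$. The notation $O^*(\cdot)$ hides a factor $k^\varepsilon$, for any $\varepsilon>0$, and a constant that depends on $d$ and $\varepsilon$.

**Related work.** In the plane, Aronov and Sharir [4] proved that the maximum complexity is $\Theta(k^2+n\alpha(k))$ for the union and $\Theta(n\alpha(k))$ for a single face of its complement. Here $\alpha$ is the inverse Ackermann function. In $\mathbb R^3$, Aronov, Sharir and Tagansky [5] bounded the complexity of the union by $O(k^3+nk\log k)$, and gave a lower bound of $\Omega(k^3+nk\alpha(k))$. Ezra and Sharir [8] later obtained the bound $O^*(nk)$ for a single cell.

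In any dimension, the entire arrangement has maximum complexity $\Theta(n^hk^{\lceil d/2\rceil})$; see Aronov et al. [3]. For $d\ge4$ we are not aware of a better bound for the union of general polytopes. In $\mathbb R^4$ this bound is $O(n^2k^2)$, whereas products of planar examples give only about $k^4+n^2$. For the special unions that arise from Voronoi surfaces of points in $\mathbb R^3$, Huttenlocher, Kedem and Sharir [11] proved a bound close to $n^2k$.

**Our contributions.** All upper bounds assume general position, as defined in Section 2.

*Unions and single cells.* The union has complexity $O(k^d)+O^*(n^hk^{\lceil d/2\rceil-1})$ (Section 2). A single cell has complexity $O^*(n^hk^{\lceil d/2\rceil-1})$ (Section 3).

*Lower bounds.* We construct unions with $\Omega(k^d+n^hk^{\lceil d/2\rceil-\lceil h/2\rceil})$ vertices, where the second term is attained on a single cell (Section 4). For the union we obtain the following.

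| $d$ | previous upper bound | new upper bound | new lower bound |
|---|---|---|---|
| 4 | $O(n^2k^2)$ | $O(k^4+n^2k^{1+\varepsilon})$ | $\Omega(k^4+n^2k)$ |
| 5 | $O(n^2k^3)$ | $O(k^5+n^2k^{2+\varepsilon})$ | $\Omega(k^5+n^2k^2)$ |

For $d\ge6$ the problem is not fully settled, since the second terms of our upper and lower bounds differ by a factor of about $k^{\lceil h/2\rceil-1}$.

*Color Voronoi diagrams.* We extend the bounds of [11], up to a factor $k^\varepsilon$, to every dimension (Section 5).

*The method.* One step of our proof resembles the argument that Agarwal, Ezra and Sharir [1] use for vertical decompositions, which builds on Koltun and Sharir [12] and Har-Peled [10]. One fixes a curve defined by some of the objects and splits the other objects into a constant number of classes. One then compares the structure along the curve with the structures of the individual classes. This saves one power in the recurrence, at a constant overhead per curve.

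Our curves are edges of intersections of $d-1$ polytopes. The comparison succeeds at a vertex where the curve enters a part of the union that is made of many polytopes. If it fails throughout a neighborhood of a vertex, we show that either a planarity argument applies, or the $d$ polytopes at that vertex intersect in a combinatorial cube.

Quadrilaterals and cubes already appear as obstructions in the three-dimensional analyses [5, 8]. We also use random sampling as in Clarkson and Shor [7], and a hierarchy of constants as in Sharir [14]. The count of local maxima in Section 3 follows the Morse-theoretic approach of Halperin and Sharir [9] and Basu [6].

## 2 The Complexity of the Union

We assume *general position*: any $d$ of the facet hyperplanes meet in exactly one point, and no $d+1$ have a common point. We choose coordinates so that these points have distinct *heights* $x_d$. Every face on a polytope boundary has a vertex in its closure, and a vertex is incident to at most $3^d$ faces. It therefore suffices to count vertices.

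So that the analysis also serves Section 3, let $Z(\mathcal P)$ denote one of two open sets. It is either the entire complement of the union, or the component of this complement that contains a fixed point $o$. In both cases $Z(\mathcal P)\subseteq Z(\mathcal S)$ for $\mathcal S\subseteq\mathcal P$. A point is *exposed* if it lies in the closure of $Z$.

Let $v$ be a vertex that is interior to no polytope. Near $v$ we use affine coordinates $y_f$, one for each facet $f$ through $v$, where $y_f$ vanishes on $f$ and is positive on its outer side. Near $v$, the complement of the union coincides with the cone

$$C_v=\{y:\ \text{every polytope through }v\text{ has a facet }f\text{ with }y_f>0\}.$$

This cone is connected, because increasing all coordinates leads into the positive orthant.

**Rainbow vertices.** A vertex is *rainbow* if its facets $f_1,\dots,f_d$ belong to $d$ distinct polytopes $P_1,\dots,P_d$. We then put $Q(v)=P_1\cap\dots\cap P_d$. Let $X_0(\mathcal P)$ be the number of exposed rainbow vertices.

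**Lemma 2.1.** *There is a family $\mathcal P^*$ in general position, with at most $dk$ polytopes and $dn$ facets, such that $\mathcal P$ has $O(X_0(\mathcal P^*))$ exposed vertices.*

**Proof.** Give each facet a random label from $\{1,\dots,d\}$. Make $d$ copies of each polytope. In the $j$-th copy, push the facets labeled $j$ inward by a sufficiently small $\delta>0$. Keep each copy independently with probability $1/2$.

Let $v$ be an exposed vertex of $\mathcal P$. With probability at least $(d!/d^d)2^{-d^2}$, two things happen. The facets through $v$ get distinct labels. Moreover, among the copies of the polytopes through $v$, we keep exactly those in which a facet through $v$ is pushed.

In that case the point $v'=(-\delta,\dots,-\delta)$, in the coordinates at $v$ (normalized to measure distance), is a rainbow vertex of the copies. The segment from $v'$ to $(\delta,\dots,\delta)$ meets the copies only at $v'$, and it ends in $Z(\mathcal P)$. Since the copies are subsets of the original polytopes, $v'$ is exposed.

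Some outcome thus yields such a point $v'$ for a constant fraction of the exposed vertices. These points survive a small perturbation, which restores general position. $\square$

**Rails.** A *rail* is an edge of the intersection of $d-1$ members of $\mathcal P$ that lies on one facet of each of them. Let $R(\mathcal P)$ be the number of rails.

Fix an integer $m\ge1$. A polytope with $n_P$ facets gets the *weight* $\lceil n_P/m\rceil$, and $W(\mathcal P)$ denotes the total weight. Thus $W(\mathcal P)\ge k$, and $W(\mathcal P)\le2k$ when $m=\lceil n/k\rceil$.

**Lemma 2.2.** *$R(\mathcal P)=O(W(\mathcal P)^{d-1}m^h)$. This also holds for unbounded polyhedra.*

**Proof.** Split the halfspaces defining each polytope into bunches of size at most $m$, with $W(\mathcal P)$ bunches in all. A rail lies in an edge of the intersection of the $d-1$ bunches that contain its facets, and distinct rails lie on distinct lines. By the Upper Bound Theorem [13], an intersection of $N$ halfspaces has $O(N^h)$ faces. Here $N\le(d-1)m$. $\square$

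If a polytope does not define a rail $\sigma$ but meets it, the intersection is an interval, which we call a *chord*. A chord endpoint in the relative interior of $\sigma$ is a rainbow vertex.

Conversely, a rainbow vertex $v$ lies on $d$ rails $\sigma_1(v),\dots,\sigma_d(v)$, where $\sigma_i(v)$ is defined by the facets other than $f_i$. The chords $e_i(v)=\sigma_i(v)\cap P_i$ are the $d$ edges of $Q(v)$ at $v$. We use the following fact twice.

> $(\ast)$ Let $s$ be a segment in the relative interior of a rail, and suppose that no chord meets the relative interior of $s$. If one point of $s$ is exposed, then all points of $s$ are exposed.

Indeed, near $s$ the complement of the union is a single connected wedge.

**Merging along a rail.** Let $v$ be an exposed rainbow vertex, and follow $\sigma_i(v)$ from $v$ into $P_i$. The maximal open interval of unexposed points that we traverse is the $i$-th *gap* of $v$. It is *terminal* if it extends to the end of the rail. Every chord that meets a gap is contained in its closure, because relative interior points of chords are never exposed.

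Fix an integer $r\ge2$. A gap is *long* if it meets at least $2r$ chords. A polytope is *heavy* if its weight exceeds $W(\mathcal P)/r$, and *light* otherwise. There are fewer than $r$ heavy polytopes. We partition the light polytopes into classes $\mathcal S_1,\dots,\mathcal S_r$, choosing the class of each one uniformly and independently.

**Lemma 2.3.** *The number of exposed rainbow vertices with a terminal or a long gap is at most*
$$2(r+1)R(\mathcal P)+2d\,r^{d-1}\,\mathbf E[X_0(\mathcal S_1)].$$

**Proof.** Each rail has at most one terminal gap in each direction. It also contains at most two endpoints of the chord of each heavy polytope. So terminal gaps, and vertices on heavy polytopes, account for at most $2(r+1)R(\mathcal P)$ vertices.

Now fix a rail $\sigma$ whose set $J$ of defining polytopes is light. Let $N(\sigma)$ be the number of vertices in the relative interior of $\sigma$ that are exposed in the family $J\cup\mathcal S_1$.

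Consider a long gap on $\sigma$, starting at $v$. It meets at least $r$ light chords. With probability at least $1-(1-1/r)^r>1/2$, one of them belongs to $\mathcal S_1$. In that case, walk from $v$ along the gap up to the first point $u$ of a chord of $\mathcal S_1$ (possibly $u=v$). The point $v$ is still exposed in $J\cup\mathcal S_1$, so by $(\ast)$ the vertex $u$ is exposed as well.

Gaps with the same direction are disjoint, and gaps with opposite directions produce opposite ends of chords. Hence different long gaps produce different vertices, and $\sigma$ carries at most $2\mathbf E[N(\sigma)]$ long gaps.

The event $J\subseteq\mathcal S_1$ has probability $r^{1-d}$ and is independent of $N(\sigma)$. When it occurs, the vertices counted by $N(\sigma)$ are exposed rainbow vertices of $\mathcal S_1$. Each such vertex lies on $d$ rails, so
$$r^{1-d}\sum_\sigma\mathbf E[N(\sigma)]\le d\,\mathbf E[X_0(\mathcal S_1)].\qquad\square$$

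**Free neighborhoods.** Call the edge $e_i(v)$ *free* if it satisfies three conditions:

- it lies in the relative interior of its rail;
- it meets no polytope other than $P_1,\dots,P_d$;
- both of its endpoints are exposed.

Its other endpoint, denoted $v^i$, is then a rainbow vertex with $Q(v^i)=Q(v)$.

An exposed rainbow vertex $v$ is *$j$-free* if every edge of $Q(v)$ incident to a vertex at distance less than $j$ from $v$ is free. Distances are measured in the graph of $Q(v)$. Let $X_j(\mathcal P)$ be the number of $j$-free vertices; for $j=0$ this agrees with the earlier definition. Since $Q(v)$ is simple, at most $b_j=(d+1)^j$ vertices lie within distance $j$ of any given vertex.

Let $\mathcal H$ be a random subfamily that contains each member of $\mathcal P$ independently with probability $1/2$.

**Lemma 2.4.** *For every $j\ge0$,*
$$X_j(\mathcal P)\le b_j\Big(2(r+1)R(\mathcal P)+2d\,r^{d-1}\mathbf E[X_0(\mathcal S_1)]\Big)+2^{d+2rdb_j}\,\mathbf E[X_{j+1}(\mathcal H)].$$

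**Proof.** Let $v$ be $j$-free, and let $B$ be the set of vertices within distance $j$ of $v$. They are all exposed and rainbow. If some $w\in B$ has a terminal or a long gap, charge $v$ to $w$. Each $w$ is charged at most $b_j$ times, so Lemma 2.3 gives the first term.

Otherwise, let $D$ be the set of polytopes other than $P_1,\dots,P_d$ that meet a gap of some vertex of $B$. Then $|D|\le2rdb_j$. With probability at least $2^{-d-2rdb_j}$, the family $\mathcal H$ contains $P_1,\dots,P_d$ and avoids $D$.

Suppose that this happens, and take $w\in B$ and $1\le i\le d$. The only chord of $\mathcal H$ that meets the closure of the $i$-th gap of $w$ is $e_i(w)$. The far end of the gap is an exposed point in the relative interior of the rail. By $(\ast)$, the far end of $e_i(w)$ is exposed in $\mathcal H$. So $e_i(w)$ is free in $\mathcal H$, and $v$ is $(j+1)$-free in $\mathcal H$. $\square$

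**Twisted edges.** For a $1$-free vertex $w$, let $\operatorname{opp}_j(w)$ be the facet of $P_j$ that contains $w^j$. An edge $ww^i$ whose endpoints are both $1$-free is *twisted* if
$$\operatorname{opp}_j(w)\ne\operatorname{opp}_j(w^i)\quad\text{for some }j\ne i.$$

**Lemma 2.5.** *There are at most $4(d-1)R(\mathcal P)$ twisted edges.*

**Proof.** Fix a $2$-face $G$ of the intersection of $d-2$ polytopes that lies on one facet of each; for $d=2$, take $G=\mathbb R^2$. Fix one more polytope $P$, and consider the convex polygon $G\cap P$. Its sides that lie on facets of $P$ are rails. Let $s$ be their number.

A *crosscut* is a free edge that lies in $G$ and on a facet of some further polytope, and is the chord of $P$ on its rail. It connects the relative interiors of two distinct sides among those $s$.

Distinct crosscuts are disjoint. If they lie on different further polytopes, this holds because they are free. If they lie on the same further polytope $P'$, they are edges of the polygon $G\cap P\cap P'$, so they could only share an endpoint. That endpoint is rainbow, and hence lies on only one facet of $P'$. The two crosscuts would then coincide.

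Form a simple graph on the $s$ sides, joining two sides if some crosscut connects them. This graph is outerplanar, so its degrees sum to at most $4s$.

Along a side $a$, the crosscuts that lead to a given side $b$ are consecutive. Indeed, a crosscut that starts between two of them is trapped in the quadrilateral that they form with $a$ and $b$, so it also ends on $b$. Consequently, at most $\deg(a)$ consecutive pairs of crosscuts along $a$ lead to different sides.

Now let $ww^i$ be twisted, with index $j$. Let $G$ be given by the facets of $w$ other than $f_i$ and $f_j$, and let $P=P_j$. Then $e_j(w)$ and $e_j(w^i)$ are crosscuts that start on the side contained in $f_j$ and lead to different sides. They are consecutive, because the relative interior of the edge $ww^i$ is interior to $P_i$ and meets no polytope outside $P_1,\dots,P_d$.

So each pair $(G,P)$ accounts for at most $4s$ twisted edges. Each rail is one of the $s$ sides for exactly $d-1$ pairs $(G,P)$, and the lemma follows. $\square$

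A *peak* is an exposed rainbow vertex $v$ that is the lowest point of $Q(v)$. Equivalently, all of $C_v$ lies below $v$. Let $T(\mathcal P)$ be the number of peaks.

**Lemma 2.6.** *$X_{d+1}(\mathcal P)\le O(R(\mathcal P))+2^d\,T(\mathcal P)$.*

**Proof.** Let $v$ be $(d+1)$-free. By Lemma 2.5, only $O(R(\mathcal P))$ such vertices are within distance $d$ of an endpoint of a twisted edge. Assume that $v$ is not one of them, and put $f_i'=\operatorname{opp}_i(v)$.

We claim that for each $A\subseteq\{1,\dots,d\}$ there is a vertex $v_A$ of $Q(v)$, within distance $|A|$ of $v$, with the following properties.

- It lies on $f_i'$ for $i\in A$, and on $f_i$ for $i\notin A$.
- For every $i$, $\operatorname{opp}_i(v_A)$ is the other member of $\{f_i,f_i'\}$.

For $A=\emptyset$, take $v$. Given $w=v_A$ and $i\notin A$, take $v_{A\cup\{i\}}=w^i$. This vertex lies on the required facets, and $\operatorname{opp}_i(w^i)=f_i$. Both $w$ and $w^i$ are $1$-free, and the edge between them is not twisted. Hence $\operatorname{opp}_j(w^i)=\operatorname{opp}_j(w)$ for all $j\ne i$. This proves the claim.

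The $2^d$ vertices $v_A$ are thus closed under adjacency. The graph of a polytope is connected, so they are all the vertices of $Q(v)$. They are all exposed and rainbow, so the lowest one is a peak. Charge $v$ to it. Each peak is charged at most $2^d$ times. $\square$

**Solving the recurrence.** The next statement covers both choices of $Z$.

**Proposition 2.7.** *Let $\kappa\in\{0,1\}$, and suppose that $T(\mathcal S)=O(\kappa|\mathcal S|^d+|\mathcal S|^{d-1})$ for all $\mathcal S\subseteq\mathcal P$. Then, for every $0<\varepsilon<1$,*
$$X_0(\mathcal P)=O\big(\kappa k^d+n^hk^{\lceil d/2\rceil-1+\varepsilon}\big).$$

**Proof.** Put $m=\lceil n/k\rceil$ and $F(W)=\kappa W^d+W^{d-1+\varepsilon}m^h$. Let $K_j$ be the maximum of $X_j(\mathcal S)/F(W(\mathcal S))$ over the finitely many nonempty subfamilies $\mathcal S\subseteq\mathcal P$. Lemmas 2.2 and 2.6 give $K_{d+1}=O(1)$.

Apply Lemma 2.4 to a subfamily of weight $W$, and write $\mu=W/r$. The weight $W(\mathcal S_1)$ is a sum of independent variables with values in $[0,\mu]$, and its mean is at most $\mu$. Expand its $d$-th power, and group the terms according to which of the $d$ indices coincide. There are at most $d^d$ groups, and each contributes at most $\mu^d$ to the expectation.

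By Jensen's inequality, $\mathbf E[W(\mathcal S_1)^a]\le d^d\mu^a$ for all $0<a\le d$. Therefore
$$r^{d-1}\,\mathbf E[X_0(\mathcal S_1)]\le d^d\,r^{d-1}K_0\,F(W/r)\le d^d\,r^{-\varepsilon}K_0\,F(W).$$
We also have $X_{j+1}(\mathcal H)\le K_{j+1}F(W)$, and the number of rails is $O(F(W))$. Hence, for $0\le j\le d$ and every $r\ge2$,
$$K_j\le c\,r^{-\varepsilon}K_0+C_r\,(1+K_{j+1}),\tag{1}$$
where $c$ depends only on $d$, and $C_r$ only on $d$ and $r$.

We show, by downward induction on $j$, that for every $\eta>0$ we have $K_j\le\eta K_0+O(1)$, with a constant that depends only on $d$, $\varepsilon$ and $\eta$. This holds for $j=d+1$. For smaller $j$, choose $r$ with $cr^{-\varepsilon}\le\eta/2$. Then substitute into (1) the hypothesis for $j+1$, taken with $\eta/(2C_r)$ in place of $\eta$.

Taking $j=0$ and $\eta=1/2$ gives $K_0=O(1)$. The proposition follows from $W(\mathcal P)\le2k$, $m\le2n/k$, and $d-h=\lceil d/2\rceil$. $\square$

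Any $d$ polytopes define at most one peak, so the hypothesis always holds with $\kappa=1$. We take $Z$ to be the entire complement and apply the proposition to the family of Lemma 2.1. This yields the following theorem.

**Theorem 2.8.** *The union of $k$ convex polytopes in general position in $\mathbb R^d$, with $n$ facets in total, has complexity $O(k^d+n^{\lfloor d/2\rfloor}k^{\lceil d/2\rceil-1+\varepsilon})$, for any $\varepsilon>0$.*

## 3 The Complexity of a Single Cell

**Theorem 3.1.** *Every cell in the arrangement of $k$ convex polytopes in general position in $\mathbb R^d$, with $n$ facets in total, has complexity $O^*(n^{\lfloor d/2\rfloor}k^{\lceil d/2\rceil-1})$.*

**Proof.** First suppose that the cell is a component $Z$ of the complement of the union. By Lemma 2.1 and Proposition 2.7 with $\kappa=0$, it suffices to show that, for any family of $k$ polytopes, a single component has $O(k^{d-1})$ peaks.

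Let $c(t)$ be the number of components of $Z\cap\{x_d>t\}$, and let $t$ decrease from $+\infty$ to $-\infty$. Initially $c(t)\le1$, and eventually $c(t)=1$. Near a boundary point that is not a vertex, $Z$ is a product with a non-horizontal line. So $c(t)$ changes only when $t$ passes the height of an exposed vertex $u$.

Let $C_u^+$ be the part of $C_u$ above $u$. If $C_u^+$ is empty, then $c(t)$ increases by one. If it has $q\ge1$ components, then $c(t)$ decreases by at most $q-1$. We have $q\le3^d$, since $C_u^+$ is a union of at most $3^d$ convex sets.

Write the height relative to $u$ as $\sum_f\lambda_fy_f$. All the coefficients $\lambda_f$ are nonzero, and there are two cases.

*(a) Some $\lambda_f$ is positive.* Then $C_u^+$ is nonempty and connected. From any of its points we can increase $y_f$ as much as we like, and then increase the other coordinates until they are positive, without leaving $C_u^+$. This leads into the convex set of points of the positive orthant that lie above $u$.

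*(b) All $\lambda_f$ are negative.* Then $u$ is the lowest point of the intersection of the polytopes through it. If $u$ is rainbow, it is a peak and $C_u^+$ is empty. Otherwise at most $d-1$ polytopes pass through $u$, and there are only $O(k^{d-1})$ such vertices.

Thus the total decrease of $c(t)$ is $O(k^{d-1})$, while each peak increases it by one. So there are $O(k^{d-1})$ peaks.

Now suppose that the cell is contained in some of the polytopes, and let $K$ be their intersection. The cell lies in one component of the complement of the union of the remaining polytopes. The first part of the proof therefore bounds the number of its vertices that are not on $\partial K$.

To count the vertices on $\partial K$, split the halfspaces of $K$, and those of each remaining polytope, randomly into $d$ classes. The nonempty classes define at most $dk$ polyhedra, with $n$ halfspaces in total. With probability at least $d!/d^d$, a given vertex of the cell on $\partial K$ becomes a rainbow vertex of this family. It is then an endpoint of a chord of one of the $d$ polyhedra derived from $K$. Each rail contains at most $2d$ such endpoints. By Lemma 2.2, the cell has $O(k^{d-1}(n/k)^h)$ vertices on $\partial K$. $\square$

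## 4 Lower Bounds

We describe examples in dimensions two, four and one, and then take products. The four-dimensional example is the essential one. Let $q$ and $m$ be positive integers.

**A floor and teeth in the plane.** Let
$$g(x)=\min_{0\le i\le m+1}(i^2-2ix).$$
This concave function has slope $-2i$ on $[i-\frac12,i+\frac12]$. For $s>0$, the *floor* $A_s$ is the polygon $\{y\le g(x)-s\}$.

For $1\le t\le q$ and $0\le i\le m+1$, define the *node* $\xi_{i,t}=i+t/(2q+2)$. Let $b_t$ be the piecewise-linear function that interpolates $g$ at $\xi_{0,t},\dots,\xi_{m+1,t}$, with its first and last pieces extended linearly. It is concave, and we put $B_t=\{y\le b_t(x)\}$.

Consecutive nodes of $b_t$ lie on different pieces of $g$. Between its extreme nodes, therefore, $b_t\le g$, with equality only at its nodes.

Fix $t$ and $1\le i\le m$. Just to the right of $\xi_{i,t}$, the difference $g-b_t$ grows linearly from zero. Meanwhile $g-b_{t'}$ stays bounded away from zero for every $t'\ne t$. Hence there is a $\delta>0$ such that, for every $0<s\le\delta$, the following holds:

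> There is a set $V_s$ of $qm$ points, each of which is a transversal crossing of an edge of $A_s$ with an edge of one $B_t$, and lies outside all the other polygons $B_{t'}$.

In particular, the union of $A_\delta,B_1,\dots,B_q$ has at least $qm$ vertices.

**A staircase of floors in $\mathbb R^4$.** Choose $0<s_1<\dots<s_q\le\delta$. In $\mathbb R^2\times\mathbb R^2$, take the $3q$ polyhedra
$$B_t\times\mathbb R^2,\qquad \mathbb R^2\times B_t,\qquad D_t=A_{s_t}\times A_{s_{q+1-t}}\qquad(1\le t\le q).$$
Each of them has at most $2m+4$ facets.

Consider a point $(p,p')\in V_{s_t}\times V_{s_{q+1-t}}$. It lies on two facets of $D_t$, and on one facet of one polyhedron of each of the first two kinds. The four normals are linearly independent. The point lies outside all other polyhedra of the first two kinds.

It also lies outside every other $D_{t'}$. If $t'>t$, then $p\notin A_{s_{t'}}$. If $t'<t$, then $p'\notin A_{s_{q+1-t'}}$.

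So $(p,p')$ is a vertex of the union, and the union has at least $q(qm)^2=q^3m^2$ vertices.

**Products.** On a line, $q$ disjoint intervals have $2q$ endpoints. Fix $0\le\nu\le h$, and write $\mathbb R^d$ as a product of

- $\lfloor\nu/2\rfloor$ copies of $\mathbb R^4$;
- one copy of $\mathbb R^2$, if $\nu$ is odd;
- $d-2\nu$ copies of $\mathbb R$.

Place the corresponding example in each factor, and extend its members to cylinders over the other factors. A point whose projection to each factor is one of the vertices above is a vertex of the union of all the cylinders. We obtain at most $dq$ polyhedra, each with $O(m)$ facets, whose union has at least $m^\nu q^{d-\lceil\nu/2\rceil}$ vertices. Clip all the polyhedra to a large cube that contains these vertices in its interior.

Suppose that $\nu\ge1$, and start at one of these vertices. Step slightly off the intervals in the one-dimensional factors, and then increase all the $y$-coordinates simultaneously. Floors and teeth are closed downward, so this path avoids the union until it leaves the cube. All the vertices therefore lie on the unbounded cell.

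The vertices are transversal intersections, so they and their paths survive a small perturbation into general position. Taking $q=\Theta(k)$ and $m=\Theta(n/k)$ gives the following theorem.

**Theorem 4.1.** *For every $d\ge2$ there is a constant $c$ with the following property. For all $k\ge c$, $n\ge ck$ and $0\le\nu\le\lfloor d/2\rfloor$, there are at most $k$ convex polytopes in general position in $\mathbb R^d$, with at most $n$ facets in total, whose union has*
$$\Omega\big((n/k)^\nu\,k^{d-\lceil\nu/2\rceil}\big)$$
*vertices. For $\nu\ge1$, these vertices lie on a single cell.*

The choice $\nu=0$ gives $\Omega(k^d)$. The choice $\nu=2$ gives $\Omega(n^2k)$ in $\mathbb R^4$ and $\Omega(n^2k^2)$ in $\mathbb R^5$. In these two dimensions, Theorems 2.8 and 3.1 are thus tight up to the factor $k^\varepsilon$.

## 5 Color Voronoi Diagrams

Let $S_1,\dots,S_k$ be sets of points in $\mathbb R^d$, with $n$ points in total. Each point $p$ has a real weight $\omega_p$; setting all weights to zero gives the Euclidean case. The *farthest-color Voronoi diagram* is the subdivision of $\mathbb R^d$ induced by the function
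$$\Phi(x)=\max_{1\le i\le k}\ \min_{p\in S_i}\big(\|x-p\|^2-\omega_p\big).$$
Subtracting $\|x\|^2$ turns each inner term into an affine function. The vertices of the diagram are the projections of the vertices of the graph of $\Phi(x)-\|x\|^2$. We assume that the graphs of the $n$ affine functions are in general position.

**Theorem 5.1.** *The farthest-color Voronoi diagram has $O^*(n^{\lceil d/2\rceil}k^{\lfloor d/2\rfloor})$ vertices. For weighted points in $\mathbb R^3$, with $k$ and $n/k$ larger than a suitable constant, it can have $\Omega(n^2k)$ vertices.*

**Proof.** The graph of $\Phi(x)-\|x\|^2$ is the boundary of the union of $k$ convex polyhedra in $\mathbb R^{d+1}$, with at most $n$ facets in total. Each polyhedron is the region below the graph of a concave function.

Clip each polyhedron by a generic large simplex that contains all the vertices. This adds $O(k)$ facets. The upward ray from each original vertex avoids the union, so these vertices lie on the unbounded cell. Theorem 3.1, applied in dimension $d+1$, gives the upper bound.

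For the lower bound, take the unclipped four-dimensional example of Section 4, perturb it slightly, and regard $(0,1,0,1)$ as the vertical direction. Each polyhedron is then the region below a minimum of affine functions on $\mathbb R^3$. Every affine function has the form $\|x-p\|^2-\omega_p-\|x\|^2$ for suitable $p$ and $\omega_p$. Each polyhedron thus defines one color class, and the vertices of the union become vertices of the diagram. $\square$

Exchanging max and min, and reversing the vertical direction, gives the same upper bound for the Hausdorff Voronoi diagram of $k$ clusters.

## 6 Conclusion

We have shown that the union of $k$ convex polytopes with $n$ facets has worst-case complexity $k^4+n^2k$ in $\mathbb R^4$ and $k^5+n^2k^2$ in $\mathbb R^5$, up to a factor $k^\varepsilon$. In every dimension, the bound for a single cell is smaller than the bound for the whole arrangement by a factor of almost $k$, and so is the bound for the union, apart from the unavoidable term $k^d$.

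Several questions remain.

- What is the correct exponent of $k$ for $d\ge6$? In $\mathbb R^6$, for $n$ much larger than $k$, the answer lies between $n^3k$ and $n^3k^{2+\varepsilon}$. Our recurrence saves a power of $k$ along one rail at a time. A better upper bound would require combining the savings along several rails.
- Can the factor $k^\varepsilon$ be replaced by a logarithm, as is possible for the union in $\mathbb R^3$ [5]?
- Does the lower bound of Theorem 5.1 hold for unweighted points?
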